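\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{palatino}

\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}

\newcommand{\JS}{\mathcal{Z}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\Cf}{\mathrm{C}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\drr}{\mathrm{drr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title[Embedding the Jiang-Su algebra below ratio two]{The Jiang-Su algebra approximately embeds below dimension-rank ratio two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every prime dimension drop algebra maps unitally, and uniquely up to homotopy, into every unital ASH algebra which has no finite-dimensional quotient and has dimension-rank ratio less than $2$. The Jiang-Su algebra therefore embeds unitally into the ultrapower of such an algebra. Simple AH algebras of real rank one show that this fails at ratio $2$, and that no positive bound on the ratio allows the ultrapower to be omitted.
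\end{abstract}

\maketitle

Which unital C$^*$-algebras contain a unital copy of the Jiang-Su algebra $\JS$ (\cite{js})? This is \cite[Problem LXV]{stw}. It goes back to R{\o}rdam, who asked whether finite-dimensional quotients are the only obstruction; that would have characterized $\JS$ as an initial object. They are the only obstruction for algebras of real rank zero (\cite{er}), for simple algebras of stable rank one (\cite{fu}), and for simple approximately subhomogeneous (ASH) algebras of slow dimension growth (\cite{t2}, \cite{w}). In general they are not. Dadarlat, Hirshberg, Toms and Winter found a unital simple infinite-dimensional AH algebra which receives no unital $*$-homomorphism from $Z_{3,4}$ (\cite{dhtw}), and Robert and R{\o}rdam found many more (\cite{rr}). Here and below $p,q>1$ are relatively prime, and
\[
Z_{p,q} = \{ f \in \Cf([0,1], \M_p \otimes \M_q) : f(0) \in \M_p \otimes 1,\ f(1) \in 1 \otimes \M_q \}
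\]
is a prime dimension drop algebra. These algebras are semiprojective, each embeds unitally into $\JS$, and $\JS$ is the closure of an increasing union of them.

The counterexamples are built from vector bundles whose base has large dimension compared with their rank, and one would like to know how large it must be. In the positive direction, the work of Dadarlat and Toms controls maps from $Z_{p,q}$ into $\Cf(X,\M_n)$ when $n \geq L(pq)^2(\dim X+1)$, for an absolute constant $L$ (\cite[Theorem 5.3]{dt}). Since $p$ and $q$ are unbounded in $\JS$, this gives no positive ratio which is safe for all of its building blocks. We show that there is such a ratio, and we find it.

Recall from \cite{ph} that a recursive subhomogeneous algebra is the last term $R$ of a finite sequence of pullbacks
\[
R^{(0)} = \Cf(X_0,\M_{n_0}), \qquad R^{(k)} = R^{(k-1)} \oplus_{\Cf(F_k,\M_{n_k})} \Cf(X_k,\M_{n_k}),
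\]
taken along unital maps, where $X_k$ is nonempty, compact and metrizable and $F_k \subseteq X_k$ is closed and possibly empty. Call $\max_k \dim X_k/n_k$ the ratio of this decomposition. The endomorphism algebra $\End(E)$ of a complex vector bundle $E$ of rank $n$ over $X$ has a decomposition of ratio $\dim X/n$. Adapting \cite{t1}, we define the \emph{dimension-rank ratio} $\drr(A)$ to be the infimum of the numbers $c$ such that $A$ is the limit of a unital inductive sequence of recursive subhomogeneous algebras of ratio at most $c$. We write $\Hom_1(B,A)$ for the space of unital $*$-homomorphisms with the point-norm topology, and $A_\omega$ for the norm ultrapower of $A$.

\begin{thm*}
\textup{(i)} Let $A$ be a unital ASH algebra without finite-dimensional quotients, and suppose that $\drr(A)<2$. Then $\Hom_1(Z_{p,q},A)$ is nonempty and weakly contractible for all $p$ and $q$, and $\JS$ embeds unitally into $A_\omega$.

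\textup{(ii)} For each $\lambda \in (0,2]$ there is a unital simple infinite-dimensional AH algebra $A_\lambda$ of real rank one and stable rank two, with $\drr(A_\lambda) \leq \lambda$, which contains no unital copy of $\JS$.

\textup{(iii)} The algebra $A_2$ receives no unital $*$-homomorphism from any $Z_{p,q}$, and its ultrapower contains no unital copy of $\JS$.
\end{thm*}

Thus the threshold is $0$ for embeddings of $\JS$ and $2$ for approximate embeddings. Part (i) assumes neither simplicity, nor strict comparison, nor stable rank one. It implies that the unit of $A$ is almost divisible in the Cuntz semigroup (see \cite[Lemma 4.2]{r}). It also applies to a matrix algebra over any $A$ which has no finite-dimensional quotient and has finite ratio, since $\drr(\M_k(A)) \leq \drr(A)/k$. Part (ii) shows that the rank hypotheses in \cite{er} and \cite{fu} cannot be relaxed. We do not settle the embedding problem beyond the ASH class. In particular, we do not know whether a bound on the radius of comparison can replace the bound on $\drr$ in (i).

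The main point is the following topological fact, in which $p$ and $q$ affect only the additive constant.

\begin{prop*}
The space $Y_n = \Hom_1(Z_{p,q},\M_n)$ is $(2n-p^2q^2)$-connected. For $n \geq 3$ it is not $(2n-3)$-connected.
\end{prop*}

We describe $Y_n$ by a bar construction, in the spirit of Segal's model for connective K-homology (\cite{s2}), and so reduce its equivariant homology to the equations for power series solutions of $a(t)^q=b(t)^p$. Passing to the quotient by stabilization classes and looking for a vanishing line is a familiar method in homological stability (see \cite{gkr}). The slope is independent of $p$ and $q$ because a solution through the cusp must vanish to orders at least $p$ and $q$. The algebras $A_\lambda$ come from Villadsen's second construction (\cite{v}).

\medskip

Let us first deduce (i) from the proposition. By the semiprojectivity of $Z_{p,q}$, a continuous map into $Y_n$ from a closed subset of a compact metrizable space extends to a neighbourhood. So $Y_n$ is a compact absolute neighbourhood retract. By the proposition and the Kuratowski-Dugundji theorem (\cite[Chapter V]{hu}), every continuous map into $Y_n$ from a closed, possibly empty, subset of a compact metrizable space $X$ extends to $X$, provided that
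\begin{equation}\label{ext}
\dim X \leq 2n-p^2q^2 .
\end{equation}

Write $A=\lim R_i$, where each $R_i$ has ratio at most $c<2$. The least matrix size in the decomposition of $R_i$ tends to infinity. Otherwise there would be an $n$ such that the compact space $\Hom_1(R_i,\M_n)$ is nonempty for infinitely many $i$, hence for all $i$, and a point of the inverse limit would be a finite-dimensional representation of $A$. Fix $l \geq 0$. For large $i$, every stage of $R_i$ therefore satisfies $\dim X_k+l \leq 2n_k-p^2q^2$.

Let $D^l$ be the closed $l$-ball, with $\partial D^0=\emptyset$. For such $i$, any map $\partial D^l \to \Hom_1(Z_{p,q},R_i)$ extends over $D^l$. Indeed, suppose that its image in $\Hom_1(Z_{p,q},R_i^{(k-1)})$ has been extended. This extension and the given map together define a map
\[
(D^l \times F_k) \cup (\partial D^l \times X_k) \longrightarrow Y_{n_k},
\]
where $F_0=\emptyset$. By \eqref{ext} it extends over $D^l \times X_k$, which gives the extension for $R_i^{(k)}$. The case $l=0$ shows that $\Hom_1(Z_{p,q},A)$ is nonempty. For $l \geq 1$, a map $\partial D^l \to \Hom_1(Z_{p,q},A)$ is a unital $*$-homomorphism from $Z_{p,q}$ into $\lim \Cf(\partial D^l,R_i)$. By semiprojectivity it is homotopic to one which factors unitally through $\Cf(\partial D^l,R_i)$ for some large $i$ (\cite[Theorem 3.1]{b}), so it is null-homotopic. This proves weak contractibility. Finally, write $\JS=\overline{\bigcup_k Z_{p_k,q_k}}$ and choose $\gamma_k \in \Hom_1(Z_{p_k,q_k},A)$. The formula $x \mapsto (\gamma_k(x))_k$ defines a unital $*$-homomorphism from the union into $A_\omega$. It extends to $\JS$, and it is injective because $\JS$ is simple.

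\medskip

We turn to the first assertion of the proposition. It is vacuous unless $2n-p^2q^2 \geq -1$, and $pq \geq 6$, so we may assume that $n \geq 2pq$. We begin by showing that $Y_n$ is simply connected. Write $n=\alpha p+\beta q+\gamma pq$ with $0 \leq \alpha<q$ and $0 \leq \beta<p$; then $\gamma \geq 1$. Let
\[
\Delta^k=\{\tau=(\tau_0,\ldots,\tau_{k+1}) : 0=\tau_0 \leq \tau_1 \leq \cdots \leq \tau_{k+1}=1\}.
\]
For $\tau \in \Delta^\gamma$, let $\pi_\tau \in Y_n$ be the direct sum of $\alpha$ copies of the irreducible representation of dimension $p$, $\beta$ copies of that of dimension $q$, and the evaluations at $\tau_1,\ldots,\tau_\gamma$. In any element of $Y_n$, the multiplicities of these two irreducible representations are congruent to $\alpha$ modulo $q$ and to $\beta$ modulo $p$. So the element is unitarily equivalent to $\pi_\tau$ for exactly one $\tau$. Hence
\[
\Phi:\U(n) \times \Delta^\gamma \longrightarrow Y_n, \qquad \Phi(u,\tau)=\mathrm{Ad}(u) \circ \pi_\tau,
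\]
is a quotient map. Its fibres are cosets of the unitary groups of the commutants of the $\pi_\tau$, and so they are connected. The lift of $\Phi$ to the covering of $Y_n$ associated with the image of $\pi_1(\Phi)$ is constant on these fibres, and descends to a section of the covering. Thus $\pi_1(\Phi):\mathbb{Z} \to \pi_1(Y_n)$ is onto. A projection $e$ commuting with some $\pi_\tau$ gives a loop $z \mapsto (ze+1-e,\tau)$, $|z|=1$, of degree $\mathrm{rank}(e)$, on which $\Phi$ is constant. We can have $\mathrm{rank}(e)=p$ by taking $\tau_1=0$, and $\mathrm{rank}(e)=q$ by taking $\tau_\gamma=1$. So $\pi_1(Y_n)=0$.

Next we describe $Y_n$ simplicially. For $k \geq 0$, set
\[
B_k=\{(x_0,\ldots,x_{k+1}) \in (\M_p \otimes \M_q)^{k+2} : x_0 \in \M_p \otimes 1,\ x_{k+1} \in 1 \otimes \M_q\}
\]
and $S_k=\Hom_1(B_k,\M_n)$. For $0 \leq i \leq k$, the face map $d_i$ is composition with the map $B_{k-1} \to B_k$ which repeats $x_i$, and the degeneracy $s_i$ is composition with the map $B_{k+1} \to B_k$ which deletes $x_{i+1}$. This makes $S_\bullet$ a simplicial $\U(n)$-space. Its nondegenerate simplices are the homomorphisms which are nonzero on each of the $k$ middle summands, and these exist only for $k \leq n/pq$. Send $(\phi,\tau) \in S_k \times \Delta^k$ to the representation
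\[
f \longmapsto \phi(f(\tau_0),\ldots,f(\tau_{k+1})).
\]
Every point of $Y_n$ arises in exactly one way with $\phi$ nondegenerate and $\tau$ interior. We obtain a continuous equivariant bijection from the compact space $|S_\bullet|$ onto $Y_n$, and hence a homeomorphism.

The space $S_k$ is a finite disjoint union of orbits, one for each list of multiplicities $(m_0,\ldots,m_{k+1})$ with
\[
pm_0+pq(m_1+\cdots+m_k)+qm_{k+1}=n .
\]
The stabilizer of a point in this orbit is $\prod_i \U(m_i)$, so the Borel construction of the orbit is $\prod_i \BU(m_i)$. On stabilizers, $d_i$ merges the factors numbered $i$ and $i+1$. It does so by $(u,v) \mapsto u \oplus v$ when $0<i<k$, by $u \oplus v^{\oplus q}$ when $i=0$, and by $u^{\oplus p} \oplus v$ when $i=k$. The degeneracies are inclusions of unions of components. The skeletal filtration of $\mathcal{Y}_n=\mathrm{EU}(n) \times_{\U(n)} Y_n$ therefore gives a spectral sequence in integral homology (\cite{s1}),
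\begin{equation}\label{ss}
E^1_{k,l}=H_l(\mathrm{EU}(n) \times_{\U(n)} S_k) \Longrightarrow H_{k+l}(\mathcal{Y}_n), \qquad d^1=\sum_i (-1)^i (d_i)_* .
\end{equation}

To compute $E^2$ we treat all $n \geq 0$ together. Under direct sum of bundles,
\[
P=\bigoplus_{m \geq 0} H_*(\BU(m))=\mathbb{Z}[e_0,e_1,e_2,\ldots],
\]
where $e_i \in H_{2i}(\BU(1))$ is dual to the $i^{\mathrm{th}}$ power of the first Chern class. Put $e(t)=\sum_i e_it^i$. The diagonal of $\BU(1)$ sends $e(t)$ to $e(t) \otimes e(t)$, so the operation $v \mapsto v^{\oplus r}$ induces the ring endomorphism $e(t) \mapsto e(t)^r$ of $P$. Let $P'=\mathbb{Z}[a_0,a_1,\ldots]$ and $P''=\mathbb{Z}[b_0,b_1,\ldots]$ be the copies of $P$ which correspond to the first and the last multiplicity, with generating series $a(t)$ and $b(t)$. By the K\"unneth formula, the direct sum over $n$ of the $E^1$-terms is the bar complex $P' \otimes P^{\otimes \bullet} \otimes P''$, where $P$ acts on $P'$ through $e(t) \mapsto a(t)^q$ and on $P''$ through $e(t) \mapsto b(t)^p$. Its homology is $\mathrm{Tor}^P(P',P'')$. Using the Koszul resolution of $P$ over $P \otimes P$, we identify this with the homology of the differential graded algebra
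\[
K=P' \otimes P'' \otimes \Lambda[\xi_0,\xi_1,\ldots], \qquad d\xi_i=\rho_i, \qquad \sum_i \rho_it^i=a(t)^q-b(t)^p .
\]

Give $a_i$, $b_i$, $\xi_i$ the \emph{ranks} $p$, $q$, $pq$, respectively, and the \emph{weight} $i$. The differential preserves rank and weight. In \eqref{ss}, $E^2_{k,l}$ is zero for odd $l$, and $E^2_{k,2w}$ is the part of $H_k(K)$ of rank $n$ and weight $w$. On stabilizers of points of $S_0$, the inclusion into $\U(n)$ is $(u,v) \mapsto u^{\oplus p} \oplus v^{\oplus q}$. So the edge homomorphism $E^2_{0,*} \to H_*(\mathcal{Y}_n)$, followed by the map to $H_*(\BU(n))$, is induced by the ring homomorphism
\[
\varepsilon:K \longrightarrow P, \qquad a(t) \mapsto e(t)^p, \quad b(t) \mapsto e(t)^q, \quad \xi_i \mapsto 0 .
\]
In the target, $e_i$ has rank $1$ and weight $i$, and $\varepsilon$ preserves both gradings. We use a subscript $\delta$ for the part on which rank minus weight equals $\delta$, and we write $\delta(x)$ for this degree of a homogeneous element $x$. Our claim is that
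\begin{equation}\label{claim}
\varepsilon_*:H_*(K)_\delta \longrightarrow P_\delta \ \text{ is bijective for } \ \delta>N,
\end{equation}
where $N=\tfrac12\big(pq(pq+1)-p(p+1)-q(q+1)\big)>0$.

We first check that $\varepsilon$ induces an isomorphism $H_*(K)[a_0^{-1}] \cong P[e_0^{-1}]$. The element $\rho_0=a_0^q-b_0^p$ is not a zero divisor in $(P' \otimes P'')[a_0^{-1}]$. The ring $\mathbb{Z}[a_0^{\pm 1},b_0]/(\rho_0)$ is the group ring of $\mathbb{Z}^2/\mathbb{Z}(q,-p)$, and, as $p$ and $q$ are relatively prime, $\varepsilon$ identifies it with $\mathbb{Z}[e_0^{\pm 1}]$. Modulo $\rho_0$ we have, for $i \geq 1$,
\[
e_0^{-pq}\rho_i=q\,\frac{a_i}{a_0}-p\,\frac{b_i}{b_0}+(\text{terms in variables of index less than } i).
\]
Choose integers $\mu,\nu$ with $\mu p+\nu q=1$, and put $\sigma_i=\mu a_i/a_0+\nu b_i/b_0$. The passage from the $a_i,b_i$ to the $\rho_i,\sigma_i$, $i \geq 1$, is an invertible triangular change of polynomial variables over $\mathbb{Z}[e_0^{\pm 1}]$. So $\rho_0,\rho_1,\ldots$ is a regular sequence once $a_0$ is inverted, and
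\[
H_*(K)[a_0^{-1}]=\mathbb{Z}[e_0^{\pm 1}][\sigma_1,\sigma_2,\ldots].
\]
Since $\varepsilon(\sigma_i)$ equals $e_i/e_0$ plus terms in variables of smaller index, this ring is mapped isomorphically onto $P[e_0^{-1}]$.

Since $\delta(e_i) \leq 0$ for $i \geq 1$, a monomial in $P[e_0^{-1}]$ with $\delta \geq 0$ contains no negative power of $e_0$. So $P_\delta=P[e_0^{-1}]_\delta$ for $\delta \geq 0$. To prove \eqref{claim} it now suffices to show that multiplication by $a_0$ maps $H_*(K)_\delta$ bijectively onto $H_*(K)_{\delta+p}$ whenever $\delta>N$.

List the variables $a_0,\ldots,a_{p-1},b_0,\ldots,b_{q-1}$ as $x_1,\ldots,x_{p+q}$, with $x_1=a_0$. These are exactly the polynomial generators of $K$ with $\delta>0$. For $0 \leq j \leq p+q$, set
\[
K^j=K/(x_1,\ldots,x_j), \qquad N_j=\tfrac12\,pq(pq+1)-\sum_{i>j}\delta(x_i),
\]
so that $K^0=K$ and $N_0=N$. Every $x_i$ is nilpotent in the ring $H_0(K^1)$. To see this, consider a homomorphism from that ring to a field. It yields power series with $a(t)^q=b(t)^p$ and $a(0)=0$. Either both series are zero, or their orders are positive and satisfy $q\,\mathrm{ord}(a)=p\,\mathrm{ord}(b)$, which forces $\mathrm{ord}(a) \geq p$ and $\mathrm{ord}(b) \geq q$. In both cases $x_i$ is sent to zero. Thus $x_i$ lies in every prime ideal of $H_0(K^1)$, and is nilpotent.

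We show by descending induction that
\begin{equation}\label{van}
H_*(K^j)_\delta=0 \qquad (\delta>N_j,\ 1 \leq j \leq p+q).
\end{equation}
For $j=p+q$ this holds already for the complex itself. Its only generators with $\delta>0$ are the exterior generators $\xi_0,\ldots,\xi_{pq-1}$, whose degrees add up to $pq(pq+1)/2$. Suppose that \eqref{van} holds for some $j \geq 1$. The exact sequence
\[
0 \longrightarrow K^{j-1} \stackrel{x_j}{\longrightarrow} K^{j-1} \longrightarrow K^j \longrightarrow 0
\]
then shows that
\[
x_j:H_*(K^{j-1})_\delta \longrightarrow H_*(K^{j-1})_{\delta+\delta(x_j)}
\]
is bijective for $\delta>N_{j-1}$. As $\delta(x_j)>0$, every power of $x_j$ is injective on $H_*(K^{j-1})_\delta$ for such $\delta$. If $j \geq 2$, then $H_*(K^{j-1})$ is a module over $H_0(K^1)$, so some power of $x_j$ annihilates it. This gives \eqref{van} for $j-1$ and completes the induction. For $j=1$, the displayed bijection is the required statement about $a_0$. This proves \eqref{claim}.

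Return to a fixed $n \geq 2pq$. By \eqref{claim}, for $l<2(n-N)$ we have $E^2_{k,l}=0$ when $k>0$, while $E^2_{0,l}$ maps isomorphically onto $H_l(\BU(n))$. Any later differential into $E_{0,l}$ starts from a term with $k>0$ and smaller $l$, and so is zero. Hence $\mathcal{Y}_n \to \BU(n)$ is an isomorphism on homology in degrees less than $2(n-N)$. This map is a fibre bundle with fibre $Y_n$, and all three spaces are simply connected. By the relative Hurewicz theorem, $Y_n$ is $(2n-2N-2)$-connected. Since
\[
2N+2=p^2q^2-(p^2+q^2-pq+p+q-2) \leq p^2q^2,
\]
the first assertion of the proposition follows, and with it part (i) of the theorem.

\medskip

We now show that the slope $2$ cannot be improved. The obstruction is an Euler class which forces two endomorphisms to have a common eigenvector. A class of this kind is used for the generator problem in \cite{eln}, where the eigenvector is prescribed. We let the eigenvector vary, which halves the dimension required.

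There are $g_1,g_2 \in Z_{p,q}$ whose images have no common eigenvector in any unital finite-dimensional representation. Indeed, for $r \geq 2$ the pairs in $\M_r \times \M_r$ with a common eigenvector form a Zariski closed set. It omits the pair consisting of a Jordan block and its adjoint, so its complement $\Omega_r$ is nonempty and path connected. A direct sum of pairs has a common eigenvector if and only if one of its summands does. So $\Omega_p \otimes 1$ and $1 \otimes \Omega_q$ lie in $\Omega_{pq}$, and any path in $\Omega_{pq}$ from the first of these sets to the second defines $(g_1,g_2)$.

Let $n_1,\ldots,n_i \geq 2$ and $X=\prod_j \CP^{n_j}$. Write $L_j$ for the pullback of the tautological line bundle over the $j^{\mathrm{th}}$ factor, $h_j$ for its first Chern class, and $\theta$ for the trivial line bundle. We claim that
\begin{equation}\label{obs}
\Hom_1(Z_{p,q},\End(E))=\emptyset \quad \text{for} \quad E=\theta \oplus \bigoplus_j L_j^{\oplus n_j}.
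\end{equation}
Let $n$ be the rank of $E$, let $\ell$ be the tautological line bundle over the projective bundle $\mathbb{P}(E)$, and put $T=\Hom(\ell,E/\ell)$. An endomorphism of $E$ defines a section of $T$ which vanishes exactly at its eigenlines. If \eqref{obs} failed, the images of $g_1$ and $g_2$ would give a nowhere vanishing section of $T \oplus T$, and $c_{n-1}(T)^2$ would be zero.

Put $u=c_1(\ell^*)$ and $G(u)=\prod_j(u+h_j)^{n_j}$. Then $H^*(\mathbb{P}(E))=H^*(X)[u]/(uG)$, a free $H^*(X)$-module with basis $1,u,\ldots,u^{n-1}$. Since $T \oplus \theta \cong \ell^* \otimes E$, the class $c_{n-1}(T)$ is the derivative $(uG)'=G+uG'$. The polynomial $G'$ is divisible by $\prod_j(u+h_j)^{n_j-1}$ and each $n_j$ is at least $2$, so $G$ divides $(G')^2$. Computing modulo $uG$, we find that
\[
c_{n-1}(T)^2=G^2=G(0)\,G .
\]
The coefficient of $u^{n-1}$ on the right is $\prod_j h_j^{n_j} \neq 0$. This proves \eqref{obs}. In particular, for $n \geq 3$ the bundle with fibre $Y_n$ associated to $\theta \oplus L_1^{\oplus(n-1)}$ has no section over $\CP^{n-1}$. This base has dimension $2n-2$, so $Y_n$ is not $(2n-3)$-connected. The proposition is proved.

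\medskip

It remains to build the examples. Fix $\lambda \in (0,2]$. Let $X_0$ be a point and $E_0=\theta$. Given a bundle $E_{i-1}$ of rank $r_{i-1}$ over $X_{i-1}$, choose a finite list $z_{i,1},\ldots,z_{i,k_i}$ of points, with $k_i \geq 2$, which is $1/i$-dense in $X_{i-1}$. (Repetitions are allowed, and products carry the maximum metric.) Set
\[
n_i=k_ir_{i-1}, \quad d_i=\lceil \lambda n_i/2 \rceil, \quad X_i=X_{i-1} \times \CP^{d_i}, \quad E_i=E_{i-1} \oplus L_i^{\oplus n_i},
\]
where $L_i$ comes from the new factor and pullbacks are suppressed. As before, $h_i=c_1(L_i)$. Let $C_i=\End(E_i)$, and let $A_\lambda$ be the limit of the $C_i$ under the unital embeddings
\[
C_{i-1} \longrightarrow C_i, \qquad f \longmapsto f \oplus \bigoplus_{t=1}^{k_i} f(z_{i,t}) \otimes 1_{L_i}.
\]
A nonzero element of $C_j$ is nonzero over an open set, and for large $i$ some $z_{i,t}$ lies above that set. Its image in $C_i$ then vanishes nowhere, and so is full. Thus $A_\lambda$ is simple. It is infinite-dimensional since $r_i \geq 3^i$. From $\dim X_i=2\sum_{j \leq i} d_j \leq \lambda r_i+2i$ we get $\drr(A_\lambda) \leq \lambda$.

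We also have $\dim X_i \leq 2r_i-2$, because $d_j \leq n_j$. The pairs of self-adjoint $r \times r$ matrices with a common nonzero null vector form a real algebraic set of codimension $2r$. For pairs of arbitrary matrices the real codimension is $2r+2$. By transversality, every pair in $C_i$ can be approximated by pairs $(f_1,f_2)$ with $f_1^*f_1+f_2^*f_2$ invertible, and these may be taken self-adjoint if the original pair is. So $C_i$, and hence $A_\lambda$, has real rank at most one and stable rank at most two. Equality will follow from \cite[Corollary 3.5]{er} and \cite[Theorem C]{fu}, the embedding theorems quoted at the outset, once we know that $A_\lambda$ contains no unital copy of $\JS$.

If $\lambda=2$, then $d_j=n_j$ for all $j$, and by \eqref{obs} no $Z_{p,q}$ maps unitally into any $C_i$. By semiprojectivity, none maps unitally into $A_2$ or into its ultrapower. This proves (iii).

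For $\lambda<2$, part (i) shows that no single dimension drop algebra can serve as an obstruction. We use instead the fact that small elements of the Cuntz semigroup $\Cu(\JS)$ are again almost divisible. We need the following observation: if $W$ is compact, $w \in \Cu(\Cf(W))$ and $k \geq 1$, then
\begin{equation}\label{shift}
[\theta] \leq (k+1)w \quad \Longrightarrow \quad k[\theta] \leq 2kw .
\end{equation}
Indeed, let $w=[f]$ with $f \in (\Cf(W) \otimes \mathcal{K})_+$. The hypothesis provides continuous maps $\zeta_0,\ldots,\zeta_k:W \to \ell^2$ such that the maps $\eta_t=f^{1/2}\zeta_t$ have no common zero. Consider the $k$ maps $W \to (\ell^2)^{2k}$ of the form
\[
(0,\ldots,0,\eta_0,\ldots,\eta_k,0,\ldots,0).
\]
They are linearly independent at each point, since their first nonzero entries occur in different places. Their Gram matrix is thus invertible in $\M_k(\Cf(W))$. It has the form $g^*f^{\oplus 2k}g$, and \eqref{shift} follows.

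We also use the continuity of the Cuntz semigroup (\cite{cei}), in the following form. Write $\iota$ for the maps $\Cu(C_i) \to \Cu(A_\lambda)$. If $y' \ll y$ in $\Cu(A_\lambda)$, then there are $x \ll x'$ in some $\Cu(C_i)$ with $y' \leq \iota(x)$ and $\iota(x') \leq y$. If $x \ll x'$ and $x''$ lie in $\Cu(C_i)$ and $\iota(x') \leq \iota(x'')$, then $x \leq x''$ in $\Cu(C_j)$ for all large $j$.

Suppose that $\JS \cong \JS \otimes \JS$ is contained unitally in $A_\lambda$. For each $k$ there is $f_k \in \JS_+$ with $k[f_k] \leq [1] \leq (k+1)[f_k]$ (\cite[Lemma 4.2]{r}). Fix an integer $m \geq 4/\lambda$, and put $f=(f_m-\|f_m\|/2)_+$. In $\Cu(A_\lambda)$, let
\[
b=[f_m \otimes 1], \qquad c=[f \otimes 1], \qquad y_k=[f \otimes f_k].
\]
Then $0 \neq c \ll b$, $mb \leq [1]$, and $ky_k \leq c \leq (k+1)y_k$ for every $k$. By continuity, some $\Cu(C_i)$ contains elements $0 \neq v \ll v'$ and $x \ll x'$ such that
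\[
\iota(v') \ll c \leq \iota(x), \qquad \iota(x') \leq b .
\]
After increasing $i$ we may assume that $mx \leq [1]$ in $\Cu(C_i)$. Choose a point $z \in X_i$ at which $v$ has nonzero rank. Let $s$ be the rank of $x$ at $z$, and take $k=2s+1$. Since $\iota(v') \ll (k+1)y_k$, there are $w \ll w'$ at some finite stage with $\iota(v') \leq (k+1)\iota(w)$ and $\iota(w') \leq y_k$. For some $j>i$ we then have
\[
v \leq (k+1)w \quad \text{and} \quad kw \leq x \quad \text{in } \Cu(C_j).
\]

Restrict these inequalities to $W=\{z\} \times \prod_{i<l \leq j}\CP^{d_l}$. By the form of the connecting maps, $v$ restricts to an element which dominates $[\theta]$, and $x$ restricts to the class of a bundle
\[
H=\theta^{\oplus s} \oplus \bigoplus_{i<l \leq j} L_l^{\oplus s_l}.
\]
Here $s_l$ is the sum of the ranks of the image of $x$ at the points $z_{l,t}$. Each of these ranks is at most $r_{l-1}/m$, so $2s_l \leq 2n_l/m \leq d_l$. Putting $S=\sum_l s_l$, we get
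\[
c_{2S}(H \oplus H)=\prod_l h_l^{2s_l} \neq 0 .
\]
On the other hand, \eqref{shift} gives $k[\theta] \leq 2kw \leq 2[H]$ over $W$. So $H \oplus H$, which has rank $2s+2S$, contains a trivial subbundle of rank $2s+1$. The complement has rank less than $2S$, and therefore $c_{2S}(H \oplus H)=0$. This contradiction proves (ii), and completes the proof of the theorem.

\end{document}
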